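\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\gldim{gldim}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Oz{Oz}
\DeclareMathOperator\QOz{QOz}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Frac{Frac}
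\DeclareMathOperator\Rep{Rep}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\fp{\mathfrak p}
\newcommand\ff{\mathfrak f}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\id{\mathrm{id}}

\begin{document}

\title[Quantum ozone groups]{Quantum ozone groups of Artin--Schelter regular algebras satisfying a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian PI Artin--Schelter regular algebra over an algebraically closed field of characteristic zero. We show that there is a universal semisimple Hopf algebra which acts on $A$ and fixes its center. Its grouplike elements form the ozone group, and its dimension divides the rank of $A$ over the center. The two numbers are equal exactly when $A$ is a twist of a polynomial ring by a group of central type. This extends the characterization of skew polynomial rings by Chan, Gaddis, Won and Zhang, and settles their question on quantum thickenings. We also prove their characterization with no condition on the degrees of the generators, and deduce a cancellation theorem in every dimension. The main tool is that every inner-faithful semisimple Hopf action on a division algebra is Hopf--Galois.
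\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A noetherian PI Artin--Schelter (AS) regular algebra $A$ is a finite module over its center $Z$ \cite{SZ}, and one may ask how much of the extension $Z\subseteq A$ is accounted for by symmetries. For groups of symmetries this question was taken up by Chan, Gaddis, Won and Zhang \cite{CGWZ}. In this paper we answer it for semisimple Hopf algebras.

Unless we say otherwise, $\kk$ is an algebraically closed field of characteristic zero and $\otimes=\otimes_\kk$. Semisimple Hopf algebras are finite-dimensional. AS regular algebras are connected graded, but their generators may have any positive degrees, and Hopf actions are not assumed to preserve a grading.

The \emph{ozone group} $\Oz(A)$ consists of the automorphisms of $A$ which fix $Z$ pointwise. By \cite[Theorem E]{CGWZ},
\begin{equation}\label{E0.1}
|\Oz(A)| \text{ divides } \rk_Z(A).
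\end{equation}
The Skew Polynomial Characterization Theorem \cite[Theorem F]{CGWZ} treats the extreme case. If $A$ is generated in degree one and $\Oz(A)$ is abelian, then $|\Oz(A)|=\rk_Z(A)$ if and only if $A^{\Oz(A)}=Z$, if and only if $A$ is a skew polynomial ring
\[S_\bp=\kk\langle x_1,\dots,x_n\rangle/(x_jx_i-p_{ij}x_ix_j : i<j),\qquad p_{ij}\in\kk^\times.\]
Liu, Wu and Zhu \cite{LWZ} later proved that $\Oz(A)$ is always abelian.

Thus $Z$ is seldom the fixed ring of a group. A \emph{quantum thickening} of $\Oz(A)$ is a semisimple Hopf algebra $H$, acting inner-faithfully on $A$, whose group of grouplike elements is identified with $\Oz(A)$ by the action. In \cite[Question 5.8]{CGWZ} it is asked whether there is a quantum thickening with $A^H=Z$. Our first result provides a canonical candidate and strengthens \eqref{E0.1}.

\begin{thmintro}[Theorem~\ref{thm3.5}]\label{thmA}
Let $A$ be a noetherian PI AS regular algebra with center $Z$. There is a semisimple Hopf algebra $\QOz(A)$, acting inner-faithfully and homogeneously on $A$ and fixing $Z$ pointwise, such that every action of a semisimple Hopf algebra $H$ which fixes $Z$ pointwise factors through a unique Hopf algebra map $H\to\QOz(A)$. Moreover:
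\begin{enumerate}
\item $\QOz(A)$ is a quantum thickening of $\Oz(A)$.
\item $|\Oz(A)|$ divides $\dim\QOz(A)$, and $\dim\QOz(A)$ divides $\rk_Z(A)$.
\item There is a finite group $\Gamma$ such that the finite-dimensional $\QOz(A)$-comodules form a tensor category equivalent to $\Rep\Gamma$. In particular, $\Oz(A)\cong\Hom(\Gamma,\kk^\times)$.
\end{enumerate}
\end{thmintro}

We call $\QOz(A)$ the \emph{quantum ozone group} of $A$. Part (3) recovers the theorem of Liu, Wu and Zhu just quoted.

A finite group $\Gamma$ is of \emph{central type} if it has an irreducible projective representation $V$ with $(\dim V)^2=|\Gamma|$. Given such a $V$ and a commutative domain $R$ on which $\Gamma$ acts faithfully, we call
\[(\End(V)\otimes R)^\Gamma\]
a \emph{nondegenerate twist} of $R$ by $\Gamma$. If $R$ is graded, we require $\Gamma$ to preserve the grading. The main theorem of the paper is the following.

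\begin{thmintro}[Theorem~\ref{thm4.6}/Twist Characterization Theorem]\label{thmB}
Let $A$ be a noetherian PI AS regular algebra with center $Z$. The following are equivalent.
\begin{enumerate}
\item $A$ is isomorphic to a nondegenerate twist of a connected graded polynomial ring.
\item $\dim\QOz(A)=\rk_Z(A)$.
\item $A^H=Z$ for some semisimple Hopf algebra $H$ acting on $A$.
\item $A^H=Z$ for some quantum thickening $H$ of $\Oz(A)$.
\end{enumerate}
If $A$ is such a twist by $\Gamma$, then $\rk_Z(A)=|\Gamma|$ and $\Oz(A)\cong\Hom(\Gamma,\kk^\times)$, and $A$ is a skew polynomial ring if and only if $\Gamma$ is abelian.
\end{thmintro}

This determines exactly when \cite[Question 5.8]{CGWZ} has a positive answer. The answer is negative for every PI graded down-up algebra (Corollary~\ref{cor4.7}). It is positive for some algebras of dimension three which are not skew polynomial rings (Example~\ref{ex5.1}). Semisimplicity cannot be omitted from (3) (Example~\ref{ex5.2}). That twists of polynomial rings are regular PI domains with a Hopf action was observed by Zhang \cite[Remark 5.4]{CE}; the new point is the converse.

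For groups, we remove the hypotheses of \cite[Theorem F]{CGWZ} on the generators and on the field.

\begin{thmintro}[Theorem~\ref{thm4.3}]\label{thmC}
Let $\kk$ be any field and let $A$ be a noetherian PI AS regular algebra with center $Z$. The following are equivalent.
\begin{enumerate}
\item $A\cong S_\bp$ as graded algebras, for some positive degrees of the $x_i$.
\item $A$ is generated by normal elements.
\item $A^{\Oz(A)}=Z$.
\end{enumerate}
If $\operatorname{char}\kk=0$, they are also equivalent to $|\Oz(A)|=\rk_Z(A)$.
\end{thmintro}

The last sentence fails in every positive characteristic (Example~\ref{ex5.3}). The same method applies to the Zariski cancellation problem.

\begin{thmintro}[Theorem~\ref{thm4.4}]\label{thmD}
Let $\kk$ be any field, $S_\bp$ any skew polynomial ring, and $B$ a connected graded algebra. If $S_\bp[t_1,\dots,t_m]\cong B[t_1,\dots,t_m]$ as ungraded algebras, then $S_\bp\cong B$.
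\end{thmintro}

This was proved in \cite[Theorem 4.15]{CGWZ} for PI skew polynomial rings in three variables, with $m=1$ and in characteristic zero. Bell and Zhang \cite{BZ} treat algebras generated in degree one. Some condition on $B$ is needed, since $\mathbb C[x_1,\dots,x_4]$ is not cancellative \cite{OA}.

Theorems~\ref{thmA} and~\ref{thmB} rest on a result which involves neither a grading nor a polynomial identity.

\begin{thmintro}[Theorem~\ref{thm2.2}]\label{thmE}
If a semisimple Hopf algebra $H$ acts inner-faithfully on a division algebra $D$, then $D\#H$ is simple. Equivalently, $D/D^H$ is Hopf--Galois, and $[D:D^H]=\dim H$.
\end{thmintro}

This answers \cite[Question 3.5]{CEW} in characteristic zero. Together with a theorem of Cuadra and Etingof, it also answers \cite[Question 5.9]{EW} (Corollary~\ref{cor2.3}). The result was known for fields \cite{EW} and for group algebras \cite[Theorem 3.1]{CE}. Recently Li and Zhu \cite[Theorem 1.4]{LZ} proved that $A\#H$ is prime for homogeneous inner-faithful semisimple actions on noetherian PI AS regular algebras. Our use of rigidity is modeled on the argument of Etingof and Walton \cite{EW} for fields. Some questions which we leave open are listed in Section~\ref{sec5}.

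\section{Definitions, twists, and traces}\label{sec1}

An action of a Hopf algebra means a left module algebra structure. It is \emph{inner-faithful} if no nonzero Hopf ideal acts by zero. Every action factors through an inner-faithful action of a quotient Hopf algebra. By the Larson--Radford theorems \cite{LR1,LR2}, a finite-dimensional Hopf algebra $H$ is semisimple if and only if $H^*$ is, and then $S^2=\id$.

For a domain $A$ which is finite over its center $Z$, we write $K=\Frac Z$ and $D=A\otimes_ZK$. Thus $D$ is a division algebra with center $K$, and $[D:K]=\rk_Z(A)$. We use two facts which hold over any field.

\begin{enumerate}
\item[(F1)] A noetherian connected graded PI algebra of finite global dimension is an AS regular domain. It is finite over its center $Z$, which is a noetherian normal domain, and it is a maximal order \cite[Theorem 1.1 and Corollary 1.2]{SZ}.
\item[(F2)] For such an algebra, $A=\bigcap_\fp A_\fp$, where $\fp$ runs over the height one primes of $Z$. Each $A_\fp$ is a maximal $Z_\fp$-order in $D$. Its nonzero two-sided fractional ideals are the powers of its radical, so they commute with each other \cite[Theorems 11.4 and 18.3]{Re}.
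\end{enumerate}

\subsection{Galois objects}

\begin{definition}\label{def1.1}
Let $\Gamma$ be a finite group. A \emph{$\Gamma$-Galois object} is an algebra $E$ with a $\Gamma$-action such that $E^\Gamma=\kk$ and there are $x_i,y_i\in E$ with
\begin{equation}\label{E1.1}
\sum_i x_i\gamma(y_i)=\delta_{\gamma,1}\qquad(\gamma\in\Gamma).
\end{equation}
\end{definition}

Applying $\gamma^{-1}$ to \eqref{E1.1} shows that $E^{\mathrm{op}}$ is also a $\Gamma$-Galois object. We may always take the $x_i$ linearly independent. Write $\tr(b)=\sum_\gamma\gamma(b)$. The next lemma is standard; see \cite[Chapter 8]{Mo}.

\begin{lemma}\label{lem1.2}
Let $B$ be an algebra with a $\Gamma$-action, containing a $\Gamma$-Galois object $E$ as a $\Gamma$-stable subalgebra.
\begin{enumerate}
\item Multiplication $E\otimes B^\Gamma\to B$ is bijective.
\item $\gldim B=\gldim B^\Gamma$.
\item $\dim E=|\Gamma|$, and each of the families $\{x_i\}$ and $\{y_i\}$ spans $E$.
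\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in B$ we have
\begin{equation}\label{E1.2}
b=\sum_ix_i\tr(y_ib)=\sum_i\tr(bx_i)y_i .
\end{equation}
Hence $b\mapsto\sum_i x_i\otimes\tr(y_ib)$ is inverse to the map in (1). Taking $b\in E$ gives the spanning statements. Let $e=|\Gamma|^{-1}\sum_\gamma\gamma\in B\#\kk\Gamma$. Then $|\Gamma|\sum_ix_iey_i=1$, so $B\#\kk\Gamma$ is Morita equivalent to $e(B\#\kk\Gamma)e\cong B^\Gamma$. Since $\gldim B\#\kk\Gamma=\gldim B$ \cite[Theorem 7.5.6]{MR}, we get (2). For $B=E$ the equivalence gives $E\#\kk\Gamma\cong\End(E)$, so $\dim E=|\Gamma|$.
\end{proof}

So $E$ is a Galois object for the function algebra $\kk^\Gamma$ in the usual sense. By a theorem of Schauenburg \cite[Theorem 3.5 and Corollary 5.7]{Sc}, the algebra
\[\cH(E):=(E\otimes E^{\mathrm{op}})^\Gamma\]
is a Hopf algebra with
\[\Delta\Big(\sum x\otimes y\Big)=\sum\sum_{\gamma,i}\big(\gamma(x)\otimes x_i\big)\otimes\big(\gamma^{-1}(y_i)\otimes y\big),\qquad \varepsilon\Big(\sum x\otimes y\Big)=\sum xy,\]
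and its category of finite-dimensional comodules is tensor equivalent to $\Rep\Gamma$. Therefore $\cH(E)$ is cosemisimple, and hence semisimple. Its group of grouplike elements is isomorphic to $\Hom(\Gamma,\kk^\times)$. Its dimension is $|\Gamma|$, by Lemma~\ref{lem1.2} applied to $B=E\otimes E^{\mathrm{op}}$.

\begin{lemma}\label{lem1.3}
In the situation of Lemma~\ref{lem1.2}, the rule $(\sum x\otimes y)\cdot a=\sum xay$ defines an action of $\cH(E)$ on $B^\Gamma$.
\begin{enumerate}
\item Its invariants are the elements of $B^\Gamma$ which commute with $E$.
\item Identify $B$ with $E\otimes B^\Gamma$. The image of $\cH(E)$ in $\End(B^\Gamma)$ is spanned by the operators $a\mapsto(f\otimes\id)(ae)$, for $e\in E$ and $f\in E^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule makes $B^\Gamma$ a module, and the module algebra axioms follow from \eqref{E1.1} and the formulas for $\Delta$ and $\varepsilon$. The elements $h_{i,e}=\sum_\gamma\gamma(y_i)\otimes\gamma(e)$ span $\cH(E)$. By \eqref{E1.2},
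\[ae=\sum_ix_i\,(h_{i,e}\cdot a)\qquad(a\in B^\Gamma,\ e\in E).\]
This gives (2). If $a$ is invariant, then the right-hand side is $\sum_ix_i\tr(y_ie)a=ea$. The converse in (1) is clear.
\end{proof}

\subsection{Nondegenerate twists}
The $\Gamma$-Galois objects which are matrix algebras are exactly the algebras $\End(V)$, with $V$ an irreducible projective representation of dimension $|\Gamma|^{1/2}$; compare \cite{Mv}. One direction follows from the Skolem--Noether theorem and Lemma~\ref{lem1.2}(3). For the other, lifts $u_g\in GL(V)$ of the elements $g\in\Gamma$ form a basis of $\End(V)$, so $\Tr u_g=0$ for $g\ne1$. Schur's lemma then gives $\sum_gu_g\gamma(u_g^{-1})=|\Gamma|\delta_{\gamma,1}$.

\begin{lemma}\label{lem1.4}
Let $E=\End(V)$ as above, and let $A=(E\otimes R)^\Gamma$ be a nondegenerate twist of a commutative domain $R$.
\begin{enumerate}
\item $Z(A)=R^\Gamma=A^{\cH(E)}$, and $A$ has rank $|\Gamma|$ over its center.
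\item $\gldim A=\gldim R$.
\item If $R$ is connected graded, then so is $A$. Moreover, $\dim A_i=\dim R_i$ for all $i$, and $\dim A_+/A_+^2=\dim R_+/R_+^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=E\otimes R$ and $F=\Frac R$. Galois descent gives $A\otimes_{R^\Gamma}F\cong E\otimes F$. So $Z(A)=A\cap F=R^\Gamma$ and the rank is $\dim E$. The rest of (1) is Lemma~\ref{lem1.3}(1), and (2) is Lemma~\ref{lem1.2}(2). For (3), Lemma~\ref{lem1.2}(1) gives $E\otimes A_i\cong B_i=E\otimes R_i$. Also $E\otimes R_+^2=B_+^2=B_+EA_+=B_+A_+=EA_+^2$.
\end{proof}

By (F1), every nondegenerate twist of a connected graded polynomial ring is therefore a noetherian PI AS regular algebra.

\subsection{Traces}
The trace computation below is due to Linchenko \cite{Li} when $\gamma=\id$. We write $L_c$ for left multiplication by $c$.

\begin{lemma}\label{lem1.5}
Let $K\supseteq\kk$ be a field, and let a semisimple Hopf algebra $P$ act $K$-linearly on a finite-dimensional $K$-algebra $C$. For a $K$-algebra automorphism $\gamma$ commuting with $P$, put $\tau_\gamma(c)=\Tr_K(L_c\gamma)$, and let $\tau=\tau_{\id}$. Then, for $p\in P$,
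\[\tau_\gamma(p\cdot c)=\varepsilon(p)\tau_\gamma(c),\qquad \tau\big((p\cdot c)c'\big)=\tau\big(c\,(S(p)\cdot c')\big).\]
In particular, the Jacobson radical of $C$ is $P$-stable.
\end{lemma}

\begin{proof}
As operators, $L_{p\cdot c}=\sum p_1L_cS(p_2)$. Since $S^2=\id$, we have $\sum S(p_2)p_1=\varepsilon(p)$, and the first identity follows. The second follows from the first, because $(p\cdot c)c'=\sum p_1\cdot(c\,(S(p_2)\cdot c'))$. In characteristic zero the Jacobson radical is the radical of the form $\tau(cc')$.
\end{proof}

\section{Semisimple Hopf actions on division algebras}\label{sec2}

In this section we prove Theorem~\ref{thmE}. The first lemma is an instance of Ocneanu rigidity \cite{ENO}, and we include a direct proof.

\begin{lemma}\label{lem2.1}
Let $P$, $K$ and $C$ be as in Lemma~\ref{lem1.5}. Assume that $C$ is semisimple and $C^P=K$.
\begin{enumerate}
\item Every $K$-linear derivation of $C$ which commutes with $P$ is zero.
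\item There are a finite Galois extension $F/K$ with group $\Gamma$, and a finite-dimensional semisimple $P$-module $\kk$-algebra $T$ with a faithful action of $\Gamma$ commuting with $P$, such that
\[C\otimes_KF\cong T\otimes F\]
as $F$-algebras with actions of $P$ and $\Gamma$. Here $\Gamma$ acts on the left through $F$, and on the right diagonally.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{c_j\},\{c_j'\}$ be dual bases for the symmetric form $\tau(cc')$. Then
\[\sum c_jc_j'=1,\qquad \sum cc_j\otimes c_j'=\sum c_j\otimes c_j'c\quad(c\in C).\]
By Lemma~\ref{lem1.5} and $S^2=\id$, the tensor $\sum c_j\otimes c_j'$ is $P$-invariant.

(1) If $d$ is such a derivation, then $u=\sum c_jd(c_j')$ is invariant and $d(c)=cu-uc$. Since $u\in K$, we get $d=0$.

(2) Similarly, a $P$-linear Hochschild $2$-cocycle $f$ is the coboundary of the $P$-linear map $c\mapsto\sum c_jf(c_j',c)$. This holds for every finite-dimensional semisimple $P$-module algebra over any extension field of $\kk$.

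As $P$ is split semisimple, $C\cong M\otimes K$ as a $P\otimes K$-module, for some $P$-module $M$. Let $Y$ be the $\kk$-scheme of $P$-linear associative multiplications on $M$ whose trace form is nondegenerate. Such a multiplication is semisimple, so it has a unit, and the unit is automatically invariant. The group $G=GL_P(M)$ acts on $Y$. At a $\kk$-point of $Y$, the tangent space consists of the $P$-linear $2$-cocycles, and the image of the Lie algebra of $G$ consists of the coboundaries of $P$-linear maps. These spaces coincide, so the orbit of every $\kk$-point is open. These open orbits contain all closed points, so they cover $Y$. Hence $C\otimes_K\overline K\cong T\otimes\overline K$ for some $\kk$-point $T$ of $Y$. The isomorphism is defined over a finite Galois extension $F/K$.

We have $T^P=\kk$. By (1), the algebraic group $\Aut_P(T)$ has zero Lie algebra. So it is a finite constant group, and the $P$-linear $F$-algebra automorphisms of $T\otimes F$ all come from $T$. Therefore $\gamma\in\Gal(F/K)$ acts on $C\otimes_KF\cong T\otimes F$ as $\theta(\gamma)\otimes\gamma$, for a homomorphism $\theta:\Gal(F/K)\to\Aut_P(T)$. Now replace $F$ by the fixed field of $\ker\theta$.
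\end{proof}

Let a semisimple Hopf algebra $H$ act on a division algebra $D$ with center $K$. We do not assume that $K$ is $H$-stable or that $[D:K]$ is finite. Let $C$ be the centralizer of $D$ in $D\#H$. It is a $K$-algebra. The usual argument with a relation of minimal length shows that $D\otimes_KC\to D\#H$ is injective, so $\dim_KC\le\dim H$.

The coaction $\rho=\id\otimes\Delta$ of $H$ on $D\#H$ restricts to $C$. We write $\rho(c)=\sum c_0\otimes c_1$. Equivalently, $P=H^*$ acts $K$-linearly on $C$, and $C^P=C\cap D=K$.

Define $\pi:C\to D$ by $\pi(\sum d\#h)=\sum\varepsilon(h)d$. In the natural action of $D\#H$ on $D$, an element $c\in C$ commutes with left multiplications and sends $1$ to $\pi(c)$. So it acts as right multiplication by $\pi(c)$. Thus $\pi$ is a $K$-algebra anti-homomorphism, and
\begin{equation}\label{E2.1}
c=\sum\pi(c_0)\#c_1,\qquad d\,\pi(c)=\sum\pi(c_0)(c_1\cdot d)\qquad(c\in C,\ d\in D).
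\end{equation}

The radical of $C$ is nilpotent, so $\pi$ kills it. It is a subcomodule by Lemma~\ref{lem1.5}, so it is zero by \eqref{E2.1}. Hence Lemma~\ref{lem2.1} applies. We fix $F$, $\Gamma$ and $T$ as in that lemma, so that $C=(T\otimes F)^\Gamma$.

\begin{theorem}[Theorem~\ref{thmE}]\label{thm2.2}
Suppose that $H$ acts inner-faithfully on $D$. Then $T$ is a $\Gamma$-Galois object, and the algebras $C$ and $D\#H$ are simple. Consequently $D/D^H$ is $H^*$-Galois and $[D:D^H]=\dim H$.
\end{theorem}

\begin{proof}
We first show that $T^\Gamma=\kk$. The algebra $U=T^\Gamma$ is a finite-dimensional $\kk$-subalgebra and a subcomodule of $C$. Its image $\pi(U)$ is a finite-dimensional domain, so it equals $\kk$. By \eqref{E2.1}, $U\subseteq1\#H$. Thus $U$ is a subalgebra of $H$ with $\Delta(U)\subseteq U\otimes H$, and each $u\in U$ acts on $D$ as the scalar $\pi(u)=\varepsilon(u)$. Put $U^+=U\cap\ker\varepsilon$. Then
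\[\Delta(U^+)\subseteq U^+\otimes H+H\otimes U^+.\]
So $HU^+H$ is a bi-ideal, hence a Hopf ideal since $H$ is finite-dimensional, and it annihilates $D$. By inner-faithfulness, $U=\kk$.

Next we verify \eqref{E1.1}. Since $T^P=\kk$ and $P$ is semisimple, the $P$-invariant functionals on $T$ form a one-dimensional space. By Lemma~\ref{lem1.5}, for each $\gamma\in\Gamma$ there is a scalar $\lambda$ with $\tau_\gamma=\lambda\tau$. For $s,t\in T$,
\[\tau_\gamma(st)=\Tr(L_t\gamma L_s)=\Tr(L_tL_{\gamma(s)}\gamma)=\tau_\gamma(t\gamma(s)).\]
If $\lambda\ne0$, this gives $\tau(st)=\tau(\gamma(s)t)$ for all $s,t$, and so $\gamma=1$. Hence $\tau_\gamma=0$ for $\gamma\ne1$. Let $\{x_i\},\{y_i\}$ be dual bases of $T$ for $\tau$. For all $t\in T$,
\[\tau\Big(t\sum_ix_i\gamma(y_i)\Big)=\sum_i\tau\big(\gamma^{-1}(tx_i)y_i\big)=\Tr(\gamma^{-1}L_t)=\delta_{\gamma,1}\tau(t).\]
This proves \eqref{E1.1}.

The center of $T$ is a product of copies of $\kk$, so every central idempotent of $T\otimes F$ lies in $T$. A central idempotent of $C$ therefore lies in $T^\Gamma=\kk$, and $C$ is simple. The algebra $D\#H$ is semisimple artinian \cite[Theorem 7.4.2]{Mo}, and its central idempotents are central in $C$. So it is simple too. The last two assertions are equivalent to the simplicity of $D\#H$, by the theorem of Cohen, Fischman and Montgomery \cite[Theorem 8.3.7]{Mo}.
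\end{proof}

\begin{corollary}\label{cor2.3}
Let a semisimple Hopf algebra $H$ act inner-faithfully on an Ore domain $A$. Then $A\#H$ is prime. If $A$ is PI of PI degree $d$, then every simple $H$-comodule has dimension at most $d^2$.
\end{corollary}

\begin{proof}
The action extends to the quotient division ring $D$ \cite[Theorem 2.2]{SV}. Since $D\#H=HD$, the algebra $A\#H$ is a right order in the simple artinian ring $D\#H$, so it is prime. The dimension bound holds for Hopf--Galois actions on division algebras of degree $d$, by \cite[Corollary 4.4]{CE}.
\end{proof}

\begin{lemma}\label{lem2.4}
Let semisimple Hopf algebras $H$ and $H'$ act on a division algebra $D$, with $H$ acting inner-faithfully. Then $H\to\End(D)$ is injective. If its image contains the image of $H'$, then the resulting map $\phi:H'\to H$ is a Hopf algebra map.
\end{lemma}

\begin{proof}
The simple algebra $D\#H$ acts faithfully on $D$. Hence $H\to\End(D)$ is injective, and so is the map $H\otimes H\to\Hom(D\otimes D,D)$ which sends $h\otimes g$ to $a\otimes b\mapsto(h\cdot a)(g\cdot b)$. For $h'\in H'$, both $\Delta\phi(h')$ and $(\phi\otimes\phi)\Delta(h')$ are sent to $a\otimes b\mapsto h'\cdot(ab)$, so they are equal. Evaluating at $1$ shows that $\phi$ preserves the counit.
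\end{proof}

\section{The quantum ozone group}\label{sec3}

In this section $A$ is a domain which is finite over its center $Z$. An \emph{ozone action} is an action of a semisimple Hopf algebra $H$ on $A$ with $Z\subseteq A^H$. Such an action is $Z$-linear, so it extends to a $K$-linear action on $D$. We take all finite extensions $F$ of $K$ inside a fixed algebraic closure, and write $D_F=D\otimes_KF$.

\begin{proposition}\label{pro3.1}
For an inner-faithful ozone action of $H$, there are a finite Galois extension $F/K$ with group $\Gamma$, and a $\Gamma$-stable $\kk$-subalgebra $E\subseteq D_F$, with the following properties.
\begin{enumerate}
\item $E$ is a $\Gamma$-Galois object, and $|\Gamma|=\dim H=[D:D^H]$ divides $\rk_Z(A)$.
\item $ME\subseteq EM$ for every $H$-stable subspace $M\subseteq D$.
\item $H\cong\cH(E)$, compatibly with the actions on $D=(D_F)^\Gamma$.
\item If $A^H=Z$, then $D_F=E\otimes F$ and $E$ is a matrix algebra.
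\end{enumerate}
\end{proposition}

\begin{proof}
Keep the notation of Section~\ref{sec2}. Now $D\#H$ is a $K$-algebra containing the central simple algebra $D$. So $D\#H=D\otimes_KC$, and $\dim H=\dim_KC=\dim T=|\Gamma|$. As $C$ is simple, $\pi$ is injective. Extend it to a $\Gamma$-equivariant embedding $\pi:(T\otimes F)^{\mathrm{op}}\to D_F$, and put $E=\pi(T)\cong T^{\mathrm{op}}$.

(1) This follows from Theorem~\ref{thm2.2}, since $K\subseteq D^H\subseteq D$.

(2) Extending scalars in \eqref{E2.1} gives
\begin{equation}\label{E3.1}
d\,\pi(t)=\sum\pi(t_0)(t_1\cdot d)\qquad(d\in D,\ t\in T),
\end{equation}
and (2) follows.

(3) Let $H_0\subseteq H$ be the smallest subspace with $\rho(T)\subseteq T\otimes H_0$. Then $\rho(C)\subseteq C\otimes H_0$, so $C\subseteq D\otimes H_0$ by \eqref{E2.1}. Since $DC=D\#H$, we have $H_0=H$. Now \eqref{E3.1} and Lemma~\ref{lem1.3}(2) show that $H$ and $\cH(E)$ have the same image in $\End(D)$. Lemma~\ref{lem2.4} gives a surjective Hopf algebra map $\cH(E)\to H$, which is bijective by dimension.

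(4) In this case $D^H=K$, so $\dim_KC=[D:K]$ and $\pi$ is bijective. Thus $E\otimes F=D_F$ is central simple over $F$, and $E$ is central simple over $\kk$.
\end{proof}

Suppose that $A$ is $\ZZ$-graded, and let $\partial$ be the Euler derivation, given by $\partial(a)=ia$ for $a\in A_i$. It extends to $D$ and preserves $K$. It then extends uniquely to each $F$, and so to $D_F$.

\begin{lemma}\label{lem3.2}
If $A$ is $\ZZ$-graded, then every ozone action is homogeneous. Moreover, $\partial(E)=0$ in Proposition~\ref{pro3.1}.
\end{lemma}

\begin{proof}
Let $K_{\mathrm{gr}}$ be the graded ring obtained from $Z$ by inverting its nonzero homogeneous elements. Computing in a homogeneous basis of $A\otimes_ZK_{\mathrm{gr}}$, we see that the trace $\tau$ of $D$ over $K$ restricts to a degree-preserving map $A\to K_{\mathrm{gr}}$.

Let $0\ne a\in A_i$, and let $m$ be the largest degree occurring in an element of $H\cdot a$. Choose $b=h\cdot a$ with nonzero component $b_m$. Since $b_m$ is not nilpotent, $\tau(b_m^j)\ne0$ for some $j\ge1$. So $\tau(b^j)$ has a nonzero component of degree $jm$. On the other hand, Lemma~\ref{lem1.5} gives
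\[\tau(b^j)=\tau\big(a\,(S(h)\cdot b^{j-1})\big).\]
Since $H\cdot b\subseteq A_{\le m}$, the right-hand side lies in degrees at most $i+(j-1)m$. Thus $m\le i$. The same argument applies to the smallest degree, so $H\cdot a\subseteq A_i$.

It follows that $\partial\otimes\id$ is a derivation of $D\#H$. It preserves $C$ and commutes with $\rho$ and $\pi$. Extend it to a derivation $\partial$ of $C\otimes_KF=T\otimes F$. Then $\partial-\id_T\otimes\partial|_F$ is an $F$-linear derivation which commutes with $H^*$, so it is zero by Lemma~\ref{lem2.1}(1). Hence $\partial(T)=0$ and $\partial(E)=0$.
\end{proof}

For the rest of this section, $A$ is a noetherian PI AS regular algebra. We will show that any two ozone actions are contained in a third. This is where we use that $A$ is a maximal order.

\begin{lemma}\label{lem3.3}
Let $F/K$ be a finite Galois extension with group $\Gamma$, let $\fp$ be a height one prime of $Z$, and let $\cO$ be the integral closure of $Z_\fp$ in $F$. Let $M$ and $N$ be finitely generated $\Gamma$-stable $\cO$-submodules of $D_F$ which are also $A_\fp$-sub-bimodules. Then $MN=NM$.
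\end{lemma}

\begin{proof}
We claim that any finitely generated $\Gamma$-stable $\cO$-submodule $M$ of $D_F$ has the form $\sum_jd_j\ff_j$, with $d_j\in D$ and fractional ideals $\ff_j$ of the Dedekind domain $\cO$. Suppose $M\ne0$. By Galois descent there is a $\Gamma$-equivariant $F$-linear surjection $FM\to F$. The image $\ff$ of $M$ is a projective $\cO$-module, so $M\to\ff$ has a section. By averaging, the section may be taken $\Gamma$-equivariant. It then has the form $f\mapsto df$ with $d\in(D_F)^\Gamma=D$. The claim follows by induction on the rank, applied to the kernel of $M\to\ff$.

If $M$ is also an $A_\fp$-bimodule, then $M=\sum_j(A_\fp d_jA_\fp)\ff_j$, and likewise for $N$. The fractional ideals $A_\fp dA_\fp$ commute with each other by (F2), and the $\ff_j$ are central.
\end{proof}

\begin{proposition}\label{pro3.4}
Given ozone actions of $H_1$ and $H_2$, there is an inner-faithful ozone action of some $H$ whose image in $\End(A)$ contains the images of $H_1$ and $H_2$.
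\end{proposition}

\begin{proof}
We may assume that both actions are inner-faithful. Let $F_r$, $\Gamma_r$ and $E_r$ be given by Proposition~\ref{pro3.1}, for $r=1,2$. Put $F=F_1F_2$ and $\Gamma=\Gal(F/K)$. Let $X\subseteq D_F$ be the $\kk$-algebra generated by $E_1$ and $E_2$. We show that $X$ is a $\Gamma$-Galois object.

Take $\fp$ and $\cO$ as in Lemma~\ref{lem3.3}. By Proposition~\ref{pro3.1}(2), $M_r=E_rA_\fp\cO$ is a ring containing $A_\fp$. It is $\Gamma$-stable and finitely generated over $\cO$. By Lemma~\ref{lem3.3}, $M_1M_2=M_2M_1$. So $M_1M_2$ is a ring, which contains $X$ and is finitely generated over $Z_\fp$. Then $(M_1M_2)^\Gamma$ is a $Z_\fp$-order in $D$ containing $A_\fp$, so it equals $A_\fp$. As $\fp$ was arbitrary, $X^\Gamma\subseteq A$. By Lemma~\ref{lem3.2} we have $\partial(X)=0$, and therefore $X^\Gamma=A_0=\kk$.

Let $x_i,y_i\in E_1$ and $x_j',y_j'\in E_2$ satisfy \eqref{E1.1} for $\Gamma_1$ and $\Gamma_2$ respectively. Since $\Gamma$ embeds in $\Gamma_1\times\Gamma_2$, we have $\sum_{i,j}x_ix_j'\,\gamma(y_j'y_i)=\delta_{\gamma,1}$ for $\gamma\in\Gamma$. So $X$ is a $\Gamma$-Galois object.

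By Proposition~\ref{pro3.1}(2), $AX\subseteq XA$. Thus $B=XA$ is a $\Gamma$-stable algebra, and averaging gives $B^\Gamma=X^\Gamma A=A$. By Lemma~\ref{lem1.3}, $\cH(X)$ has an ozone action on $A$. It contains $\cH(E_r)=(E_r\otimes E_r)^\Gamma$, which acts by the same formula. By Proposition~\ref{pro3.1}(3), we may take $H$ to be the inner-faithful quotient of $\cH(X)$.
\end{proof}

\begin{theorem}[Theorem~\ref{thmA}]\label{thm3.5}
Let $A$ be a noetherian PI AS regular algebra. There is a semisimple Hopf algebra $\QOz(A)$, with a homogeneous inner-faithful ozone action on $A$, through which every ozone action factors by a unique Hopf algebra map. Its group of grouplike elements is $\Oz(A)$. It is isomorphic to $\cH(E)$ for a finite group $\Gamma$ and a $\Gamma$-Galois object $E$. Consequently $\Oz(A)\cong\Hom(\Gamma,\kk^\times)$ and
\[|\Oz(A)|\ \big|\ \dim\QOz(A)\ \big|\ \rk_Z(A).\]
\end{theorem}

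\begin{proof}
By Proposition~\ref{pro3.1}(1), there is an inner-faithful ozone action of largest dimension. Call its Hopf algebra $\QOz(A)$. The action is homogeneous by Lemma~\ref{lem3.2}.

Given any ozone action of $H'$, apply Proposition~\ref{pro3.4} to $\QOz(A)$ and $H'$ to obtain $H$. Inner-faithful ozone actions are faithful, by Lemma~\ref{lem2.4}. So maximality of the dimension forces $H$ and $\QOz(A)$ to have the same image in $\End(A)$. Lemma~\ref{lem2.4} now gives the required map $H'\to\QOz(A)$, and it is unique by faithfulness.

The grouplike elements of $\QOz(A)$ act as distinct elements of $\Oz(A)$. Every element of $\Oz(A)$ arises in this way, by the universal property applied to the group algebra of $\Oz(A)$, which is finite by \eqref{E0.1}. The remaining statements follow from Proposition~\ref{pro3.1} and the properties of $\cH(E)$ recalled in Section~\ref{sec1}.
\end{proof}

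\section{Two characterization theorems}\label{sec4}

\subsection{Skew polynomial rings}
In this subsection $\kk$ is any field. We say that $v$ and $w$ \emph{skew commute} if $vw=\lambda wv$ for some $\lambda\in\kk^\times$.

The first lemma replaces the Hilbert series argument of \cite[Lemma 4.11]{CGWZ}, which needs generators of degree one. It is an analogue of Serre's characterization of regular local rings. For the homological theory of quotients of skew polynomial rings, see \cite{FM}.

\begin{lemma}\label{lem4.1}
Let $A$ be a connected graded algebra of finite global dimension, generated by finitely many homogeneous elements which pairwise skew commute. Then $A$ is isomorphic to a skew polynomial ring, as a graded algebra.
\end{lemma}

\begin{proof}
Choose among the generators elements $x_1,\dots,x_n$ which give a basis of $A_+/A_+^2$. We obtain a graded surjection $S=S_\bp\to A$ which is bijective on indecomposables. So the algebra map $\Ext_A^*(\kk,\kk)\to\Ext_S^*(\kk,\kk)$ is bijective on $\Ext^1$. Its target is a quantum exterior algebra on $n$ generators, whatever the degrees of the $x_i$. Hence the map is surjective, and $d:=\gldim A\ge n$.

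Let $c$ be the projective dimension of $A$ as a right $S$-module, and consider the change of rings spectral sequence
\[E^2_{ij}=\Tor_i^A\big(\kk,\Tor_j^S(A,\kk)\big)\Longrightarrow\Tor^S_{i+j}(\kk,\kk).\]
The graded left $A$-module $\Tor_c^S(A,\kk)$ is nonzero and finite-dimensional, so it contains a shift of $\kk$. The functor $\Tor_d^A(\kk,-)$ is left exact and $\Tor_d^A(\kk,\kk)\ne0$. Thus the corner term $E^2_{dc}$ is nonzero, and it survives. It follows that $d+c\le n$, so $c=0$. Then $A$ is a cyclic free $S$-module, and $S\to A$ is an isomorphism.
\end{proof}

For a nonzero normal element $w$ of a domain, let $\eta_w$ be the automorphism defined by $aw=w\eta_w(a)$. Part (1) of the next lemma is contained in the proof of \cite[Lemma 1.9]{CGWZ}. For part (2), compare \cite{LWZ}.

\begin{lemma}\label{lem4.2}
Let $A$ be a connected graded domain, and let $v,w$ be nonzero normal elements.
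\begin{enumerate}
\item The automorphism $\eta_w$ is graded. Each nonzero homogeneous component $w_j$ of $w$ is normal, and $\eta_{w_j}=\eta_w$.
\item If $A$ is noetherian PI AS regular, then $v$ and $w$ skew commute.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For homogeneous $a$, compare the largest and the smallest degrees in $aw=w\eta_w(a)$. This shows that $\eta_w(a)$ is homogeneous of the same degree as $a$. Now take homogeneous components of the equation.

(2) By (F2), $vwA_\fp=wvA_\fp$ for every height one prime $\fp$. So $(wv)^{-1}vw$ is a unit of every $A_\fp$. It is therefore a unit of $A$, and hence a scalar.
\end{proof}

\begin{theorem}[Theorem~\ref{thmC}]\label{thm4.3}
For a noetherian PI AS regular algebra $A$ over any field, the following are equivalent.
\begin{enumerate}
\item $A\cong S_\bp$ as graded algebras, for some positive degrees of the $x_i$.
\item $A$ is generated by normal elements.
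\item $A^{\Oz(A)}=Z$.
\end{enumerate}
If $\operatorname{char}\kk=0$, they are also equivalent to $|\Oz(A)|=\rk_Z(A)$.
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) By Lemma~\ref{lem4.2}, $A$ is generated by finitely many homogeneous normal elements which skew commute. Apply Lemma~\ref{lem4.1}.

(1) $\Rightarrow$ (3) Each $\eta_{x_i}$ lies in $\Oz(A)$, and an element fixed by all of them is central.

(3) $\Rightarrow$ (2) Put $G=\Oz(A)$, so that $D^G=K$. By the Skolem--Noether theorem, each element of $G$ is conjugation by some $w\in D$. Clearing a central denominator, we may take $w\in A$, and then $w$ is normal. Let $N$ be the $K$-span of the normal elements of $A$. It is a division subalgebra of $D$ whose centralizer is $D^G=K$. By the double centralizer theorem, $N=D$.

By Lemma~\ref{lem4.2}(2), every nonzero normal element spans a $G$-stable line over $\kk$. Therefore $D=\bigoplus_\chi D_\chi$ is a sum of weight spaces for characters $\chi:G\to\kk^\times$, and each nonzero $D_\chi$ contains a nonzero normal element $w$ of $A$. Then $D_\chi=wD^G=wK$. A nonzero $a\in A\cap wK$ satisfies $a^{-1}Aa=w^{-1}Aw=A$, so it is normal. As $A$ is $G$-stable, $A=\bigoplus_\chi(A\cap D_\chi)$, and so $A$ is spanned by normal elements.

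In characteristic zero, (3) is equivalent to $|\Oz(A)|=\rk_Z(A)$ by \cite[Proposition 3.9(2)]{CGWZ}. That result makes no assumption on the generators of $A$, and does not need $\kk$ to be algebraically closed.
\end{proof}

\begin{theorem}[Theorem~\ref{thmD}]\label{thm4.4}
Let $B$ be a connected graded algebra over any field. If $S_\bp[t_1,\dots,t_m]\cong B[t_1,\dots,t_m]$, then $S_\bp\cong B$.
\end{theorem}

\begin{proof}
The algebra $B$ is a domain of finite global dimension, since $B[t_1,\dots,t_m]$ is. It is also a quotient of the skew polynomial ring $S_\bp[t_1,\dots,t_m]$. So it is generated by finitely many nonzero normal elements which skew commute. If $vw=\lambda wv$ for two of them, then $\eta_w(v)=\lambda v$. By Lemma~\ref{lem4.2}(1), $v_iw_j=\lambda w_jv_i$ for all homogeneous components $v_i$ and $w_j$. The same holds for $v=w$, with $\lambda=1$. Hence $B\cong S_\bq$ for some $\bq$, by Lemma~\ref{lem4.1}.

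Now give all variables degree one. By \cite[Theorem 0.1]{BZ}, connected graded algebras which are finitely generated in degree one, and isomorphic as algebras, are isomorphic as graded algebras. So there is a graded isomorphism $\phi:S_\bp[t_1,\dots,t_m]\to S_\bq[t_1,\dots,t_m]$. The central elements of degree one in the target form the span $U$ of its central variables. Every element of $GL(U)$ extends to an automorphism fixing the other variables. So we may assume that $\phi(t_i)=t_i$ for all $i$. Factoring out the $t_i$ gives $S_\bp\cong S_\bq$.
\end{proof}

\subsection{Twists of commutative algebras}
We return to an algebraically closed field of characteristic zero. The following result needs no grading and no homological hypothesis.

\begin{proposition}\label{pro4.5}
Let $A$ be a domain which is finite over its center $Z$. Then $A^H=Z$ for some semisimple Hopf algebra $H$ acting on $A$ if and only if $A$ is isomorphic to a nondegenerate twist of a commutative domain $R$. In that case $R$ is finite over $Z$. If $A$ is connected graded, then $R$ can be taken connected graded, and the isomorphism graded.
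\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lem1.4}(1). For the other, we may assume that the action is inner-faithful. By Proposition~\ref{pro3.1}, $D_F=E\otimes F$, where $E$ is a $\Gamma$-Galois object and a matrix algebra. Also $B=EA$ is a $\Gamma$-stable subalgebra, and $B^\Gamma=E^\Gamma A=A$.

Every $E$-sub-bimodule of $E\otimes F$ has the form $E\otimes W$ for a unique subspace $W\subseteq F$. Hence $B=E\otimes R$, where $R=B\cap F$ is a $\Gamma$-stable subalgebra of $F$, and $A=(E\otimes R)^\Gamma$. Since $KB=ED=D_F$ by Lemma~\ref{lem1.2}(1), we have $KR=F$. So $\Gamma$ acts faithfully on $R$. The algebra $B$ is finite over $Z$, and so is its direct summand $R$.

Suppose that $A$ is connected graded. Then $B=\bigoplus_iEA_i$ by Lemma~\ref{lem1.2}(1). Each $A_i$ is $H$-stable by Lemma~\ref{lem3.2}, so $A_iE\subseteq EA_i$. Thus the decomposition is a $\Gamma$-stable algebra grading of $B$, and each $EA_i$ is an $E$-bimodule. Writing $EA_i=E\otimes R_i$ gives the required grading of $R$, with $R_0=\kk$.
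\end{proof}

\begin{theorem}[Theorem~\ref{thmB}]\label{thm4.6}
For a noetherian PI AS regular algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is isomorphic, as a graded algebra, to a nondegenerate twist $(E\otimes R)^\Gamma$ of a connected graded polynomial ring $R$.
\item $\dim\QOz(A)=\rk_Z(A)$.
\item $A^H=Z$ for some semisimple Hopf algebra $H$ acting on $A$.
\item $A^H=Z$ for some quantum thickening $H$ of $\Oz(A)$.
\end{enumerate}
In this case, every inner-faithful $H$ as in {\rm(3)} is isomorphic to $\QOz(A)\cong\cH(E)$. Moreover, $\rk_Z(A)=|\Gamma|$ and $\Oz(A)\cong\Hom(\Gamma,\kk^\times)$, and $A$ is a skew polynomial ring if and only if $\Gamma$ is abelian.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (3) This is Lemma~\ref{lem1.4}(1).

(3) $\Rightarrow$ (1) By Proposition~\ref{pro4.5}, $A$ is a nondegenerate twist of a noetherian connected graded commutative domain $R$. By Lemma~\ref{lem1.4}(2), $R$ has finite global dimension, so it is a polynomial ring.

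(3) $\Rightarrow$ (2) We may assume that $H$ acts inner-faithfully. Then $\dim H=[D:K]$ by Theorem~\ref{thm2.2}. By Theorem~\ref{thm3.5}, $H$ embeds in $\QOz(A)$, whose dimension is at most $[D:K]$. So $H\cong\QOz(A)$.

(2) $\Rightarrow$ (4) Take $H=\QOz(A)$, which is a quantum thickening of $\Oz(A)$. By Theorem~\ref{thm2.2}, $[D:D^H]=[D:K]$. Hence $A^H=A\cap K=Z$.

(4) $\Rightarrow$ (3) This is clear.

Assume (1). By Lemma~\ref{lem1.4}, $\cH(E)$ has invariants $Z$, and $\dim\cH(E)=|\Gamma|=\rk_Z(A)$. Its inner-faithful quotient is $\QOz(A)$, which has the same dimension. So $\QOz(A)\cong\cH(E)$ and $\Oz(A)\cong\Hom(\Gamma,\kk^\times)$. Thus $|\Oz(A)|=\rk_Z(A)$ if and only if $\Gamma$ is abelian, and Theorem~\ref{thm4.3} completes the proof.
\end{proof}

\begin{corollary}\label{cor4.7}
Let $A$ be a noetherian PI AS regular algebra, and suppose that $A^H=Z$ for a semisimple Hopf algebra $H$.
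\begin{enumerate}
\item $Z$ is the fixed ring of a polynomial ring under a solvable group of order $\rk_Z(A)$.
\item The minimal number of homogeneous generators of $A$ is $\gldim A$.
\item If $A$ is not commutative, then $\Oz(A)\ne\{1\}$.
\end{enumerate}
In particular, no such $H$ exists for a PI graded down-up algebra, or for any of the algebras with trivial ozone group listed in \cite[Theorem D]{CGWZ}.
\end{corollary}

\begin{proof}
Groups of central type are solvable, by a theorem of Howlett and Isaacs \cite{HI} which uses the classification of finite simple groups. A nontrivial solvable group has a nontrivial character. So (1) and (3) follow from Theorem~\ref{thm4.6} and Lemma~\ref{lem1.4}(1). Part (2) follows from Lemma~\ref{lem1.4}(2,3). A graded down-up algebra has two generators and global dimension three.
\end{proof}

\section{Comments, examples, and questions}\label{sec5}

The first example gives a positive answer to \cite[Question 5.8]{CGWZ} for an algebra which is not a skew polynomial ring.

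\begin{example}\label{ex5.1}
Let $\Gamma=\mathfrak A_4\times\ZZ_3$, where $\mathfrak A_4$ is the alternating group, and let $N\subseteq\mathfrak A_4$ be the Klein four-group. The tetrahedral embedding $\mathfrak A_4\subseteq PGL_2(\kk)$ gives an action of $\Gamma$ on $M_2(\kk)$ with $M_2(\kk)^N=\kk$. The Heisenberg embedding of $\Gamma/N\cong\ZZ_3\times\ZZ_3$ in $PGL_3(\kk)$ gives an action on $M_3(\kk)$ with invariants $\kk$. So $E=M_2(\kk)\otimes M_3(\kk)$ satisfies $E^\Gamma=\kk$ and $\dim E=36=|\Gamma|$. Hence $\Gamma$ is of central type.

Let $\Gamma$ act on $R=\kk[x,y,z]$, with $\mathfrak A_4$ acting through its irreducible three-dimensional representation and $\ZZ_3$ acting by scalars. This action is faithful. Then $A=(E\otimes R)^\Gamma$ is a noetherian PI AS regular algebra of dimension three, generated in degree one, with Hilbert series $(1-t)^{-3}$. By Theorem~\ref{thm4.6},
\[\Oz(A)\cong\ZZ_3\times\ZZ_3,\qquad\dim\QOz(A)=\rk_Z(A)=36,\qquad A^{\QOz(A)}=Z.\]
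Since $\Gamma$ is not abelian, $A$ is not a skew polynomial ring.
\end{example}

The next two examples show that the hypotheses of Theorems~\ref{thmB} and~\ref{thmC} are needed.

\begin{example}\label{ex5.2}
Let $A=\kk\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x)$ be the down-up algebra $A(0,1)$. It is a Clifford algebra over its center $Z=\kk[x^2,y^2,xy+yx]$, with basis $1,x,y,xy$. Let $g$ be the automorphism which negates $x$ and $y$. Let $\partial_x$ and $\partial_y$ be the $Z$-linear contractions, which satisfy $\partial_*(ab)=\partial_*(a)b+g(a)\partial_*(b)$ and
\[\partial_x(x)=\partial_y(y)=1,\qquad\partial_x(y)=\partial_y(x)=0.\]
The operators $g,\partial_x,\partial_y$ anticommute with each other, and $g^2=1$, $\partial_x^2=\partial_y^2=0$. They define an action of a pointed, non-semisimple Hopf algebra $H$ of dimension eight. For $a=z_0+z_1x+z_2y+z_3xy$ with $z_i\in Z$, we have $\partial_x(a)=z_1+z_3y$ and $\partial_y(a)=z_2-z_3x$. So $A^H=Z$. By Corollary~\ref{cor4.7}, no semisimple Hopf algebra has this property.
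\end{example}

\begin{example}\label{ex5.3}
Let $\operatorname{char}\kk=p>0$, and let $A=\kk[x_1,\dots,x_m][u;\delta]$, where $\delta(x_i)=x_i^2$ and $m\geq1$. This algebra is noetherian AS regular, and is generated in degree one. We have $\delta^{p-1}(x_i)=-x_i^p$ and $\delta^p=0$. So $u^p$ and the $x_i^p$ are central, and $A$ is PI. Put $L=\kk(x_1,\dots,x_m)$. Then $[L:L^\delta]=p$ and $K=L^\delta(u^p)$, so $\rk_Z(A)=p^2$.

Each $x_i$ is normal, and $\eta_{x_i}$ fixes the $x_j$ and sends $u$ to $u+x_i$. These automorphisms generate a group $\ZZ_p^m$. Conversely, any $\phi\in\Oz(A)$ has the form $\eta_w$, so it is graded. The equations $\phi(x_i)^p=x_i^p$ force $\phi(x_i)=x_i$. The relations then force $\phi(u)=u+\ell$ with $\ell=\sum a_ix_i$. By Jacobson's formula,
\[u^p=(u+\ell)^p=u^p+\ell^p+\delta^{p-1}(\ell)=u^p+\sum_i(a_i^p-a_i)x_i^p .\]
So each $a_i$ lies in $\mathbb F_p$, and $\Oz(A)\cong\ZZ_p^m$.

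For $m=2$ we have $|\Oz(A)|=\rk_Z(A)$. But $x_1$ is fixed by $\Oz(A)$ and is not central, so $A$ is not a skew polynomial ring. For $m\ge3$, even the inequality $|\Oz(A)|\le\rk_Z(A)$ fails.
\end{example}

We close with some problems which we have not solved. Every group of central type occurs as the group $\Gamma$ in Theorem~\ref{thmA}, by Theorem~\ref{thmB}.

\begin{question}
Which other finite groups occur? In particular, can $\QOz(A)$ be nontrivial when $\Oz(A)$ is trivial?
\end{question}

Our proof of Theorem~\ref{thmE} uses trace forms, and so leaves open the case of positive characteristic in \cite[Question 3.5]{CEW}.

\begin{question}
Does Theorem~\ref{thmE} hold for semisimple and cosemisimple Hopf algebras over an algebraically closed field of positive characteristic?
\end{question}

Finally, Proposition~\ref{pro4.5} does not give the intrinsic ungraded characterization of skew polynomial rings asked for in \cite{CGWZ}. It reduces that problem, in the PI case, to a commutative one: recognizing when $R$ is a polynomial ring on which an abelian group $\Gamma$ acts linearly.

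\begin{thebibliography}{CGWZ}

\bibitem[BZ]{BZ} J. Bell and J. J. Zhang, \emph{An isomorphism lemma for graded rings}, Proc. Amer. Math. Soc. \textbf{145} (2017), 989--994; arXiv:1509.08812.

\bibitem[CGWZ]{CGWZ} K. Chan, J. Gaddis, R. Won and J. J. Zhang, \emph{Ozone groups of Artin--Schelter regular algebras satisfying a polynomial identity}, arXiv:2312.13014.

\bibitem[CE]{CE} J. Cuadra and P. Etingof, \emph{Finite dimensional Hopf actions on central division algebras}, Int. Math. Res. Not. (2017), 1562--1577; arXiv:1508.01251.

\bibitem[CEW]{CEW} J. Cuadra, P. Etingof and C. Walton, \emph{Semisimple Hopf actions on Weyl algebras}, Adv. Math. \textbf{282} (2015), 47--55.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

\bibitem[EW]{EW} P. Etingof and C. Walton, \emph{Semisimple Hopf actions on commutative domains}, Adv. Math. \textbf{251} (2014), 47--61.

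\bibitem[FM]{FM} L. Ferraro and W. F. Moore, \emph{Differential graded algebra over quotients of skew polynomial rings by normal elements}, arXiv:1902.06607.

\bibitem[HI]{HI} R. B. Howlett and I. M. Isaacs, \emph{On groups of central type}, Math. Z. \textbf{179} (1982), 555--569.

\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LZ]{LZ} H. Li and R. Zhu, \emph{Pertinency, prime smash products, and Auslander isomorphisms for graded algebras}, arXiv:2612.03241.

\bibitem[Li]{Li} V. Linchenko, \emph{Nilpotent subsets of Hopf module algebras}, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, 2003, 121--127.

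\bibitem[LWZ]{LWZ} S. Liu, Q. Wu and R. Zhu, \emph{The ozone groups of PI Artin--Schelter regular algebras are abelian}, Proc. Amer. Math. Soc. (2026).

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem[Mv]{Mv} M. Movshev, \emph{Twisting in group algebras of finite groups}, Funct. Anal. Appl. \textbf{27} (1994), 240--244.

\bibitem[OA]{OA} OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Re]{Re} I. Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem[Sc]{Sc} P. Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24} (1996), 3797--3825.

\bibitem[SV]{SV} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

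\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\end{thebibliography}

\end{document}
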